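\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathrsfs,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dn}{\mathbb{D}_n}
\newcommand{\Rs}{\mathscr{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\Per}{\mathbf{\Pi}}
\newcommand{\Ups}{\mathbf{\Upsilon}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\WP}{\mathrm{WP}}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

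\title{Torelli and Schottky theorems for the period mapping of bordered Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the inverse problem for the generalized period mapping which Schippers and Staubach obtained from their scattering theory of harmonic one-forms. In every genus, and for any number of quasisymmetrically parametrized boundary curves, this mapping embeds Teichm\"uller space modulo the Torelli group as a closed complex submanifold of an explicit open subset of an infinite-dimensional Siegel domain. The image is cut out by one family of residue equations. We also prove that the Fredholm determinant of the period operator, corrected by a value of the Selberg zeta function and two finite determinants, is a global K\"ahler potential for the Weil--Petersson metric of a bordered surface.
\end{abstract}

\maketitle
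\tableofcontents

\section{Introduction}

\subsection{Statement of results and literature}

The period matrix of a compact Riemann surface raises three classical questions. Does it determine the surface? Which matrices occur? How is the geometry it induces related to the Weil--Petersson geometry?

Schippers and Staubach \cite{SS} attached a polarization to every bordered surface with quasisymmetrically parametrized boundary. It contains both the classical period matrix and the Grunsky operator. As the next steps they proposed to show that it gives holomorphic coordinates on Teichm\"uller space, and to study its restriction to the Weil--Petersson class. The deformation theory is again left open in \cite{SS2}. In this paper we answer all three questions for this period mapping.

\medskip
\noindent{\bf Geometric results.} We prove
\begin{enumerate}
\item a Torelli theorem: the period mapping is a closed holomorphic embedding of Teichm\"uller space modulo the Torelli group (Theorem \ref{A});
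\item a Schottky theorem, which characterizes its image (Theorem \ref{B});
\item a formula for a K\"ahler potential of the Weil--Petersson metric in terms of the period operator (Theorem \ref{C}).
\end{enumerate}

\noindent{\bf Analytic results.} The proofs rest on
\begin{enumerate}\setcounter{enumi}{3}
\item a converse to the generalized Grunsky inequality (Theorem \ref{converse});
\item a bounded left inverse for the derivative of the period mapping (Theorem \ref{local});
\item a trace formula for Hankel operators on a bordered surface (Theorem \ref{trace}).
\end{enumerate}

\subsubsection{The period mapping}
Fix $g\geq0$ and $n\geq1$, and let $\Dn$ be the disjoint union of $n$ unit disks. Let $\A(U)$ be the Bergman space of holomorphic one-forms on $U$, with norm $\|\alpha\|^2=\iint\alpha\wedge\ast\overline\alpha$.

A \emph{configuration} $X$ consists of a compact connected Riemann surface $\Rs$ of genus $g$, a symplectic homology basis $\{A_j,B_j\}$, and an injective holomorphic map $f:\Dn\to\Rs$. The components $\Omega_k$ of $\Omega=f(\Dn)$ are the \emph{caps}, and the images $p_k$ of the origins are their \emph{centres}. We call $X$ \emph{rigged} if the caps are quasidisks with disjoint closures. In that case $\Sigma=\Rs\setminus\operatorname{cl}\Omega$ is a bordered surface of type $(g,n)$. The isomorphism classes of rigged configurations are the points of $T(\Sigma)/\mathcal I$, where $T(\Sigma)$ is the Teichm\"uller space and $\mathcal I$ is the Torelli group (Section \ref{teich}).

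Let $x=(h,a)\in\overline{\A(\Dn)}\oplus\C^g$. There is exactly one closed $L^2$ one-form $\eta_x$ on $\Rs$ with $A$-periods $a$ whose $(0,1)$-part is $(f^{-1})^*h$ on $\Omega$ and zero elsewhere. Write $f^*\eta_x=h+q$ with $q\in\A(\Dn)$, and let $b$ be the vector of $B$-periods of $\eta_x$. The \emph{period point} $\Per(X)$ is the operator $(h,a)\mapsto(q,b)$. It has the form
\begin{equation}\label{form}
q=\mathbf Gh+a\cdot v,\qquad b=\tau a+\iint_{\Dn}v\wedge h,
\end{equation}
where $\mathbf G$ is bounded, $\iint h\wedge\mathbf Gh'$ is symmetric in $h,h'$, $v\in\A(\Dn)^g$, and $\tau$ is a symmetric matrix. Here $\tau$ is the period matrix of $\Rs$, and $\mathbf G$ is a Grunsky operator.

If $\xi+\overline{\xi'}$ is the harmonic form on $\Rs$ with periods $(a,b)$, where $\xi,\xi'\in\A(\Rs)$, then the period operator of \cite{SS} is $\Ups(h,\xi)=(q,\overline{\xi'})$. It describes the same polarization as $\Per(X)$, in a frame which moves with the complex structure.

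Let $\mathfrak B$ be the Banach space of all operators $P=(\mathbf G,v,\tau)$ of the form \eqref{form}. The \emph{Siegel domain} $\Sg\subset\mathfrak B$ is the set of $P$ for which there is an $\varepsilon>0$ with
\begin{equation}\label{grunsky}
\Q(x):=\|h\|^2-\|q\|^2+2\im(\overline a\cdot b)\geq\varepsilon\,(\|h\|^2+|a|^2)\quad\text{for all }x.
\end{equation}
This is the generalized Grunsky inequality. We call $P$ \emph{non-degenerate} if $v_1,\dots,v_g$ are linearly independent on each disk, and for $k\neq l$ the block of $\mathbf G$ from the $k$th disk to the $l$th is non-zero. The non-degenerate points of $\Sg$ form an open set $\Sg^\circ$.

\subsubsection{The Torelli theorem}

\begin{main}\label{A}
The mapping $\Per:T(\Sigma)\to\mathfrak B$ is holomorphic, its derivative has a bounded left inverse at every point, and its fibres are the orbits of $\mathcal I$. Its image is a closed complex submanifold of $\Sg^\circ$, and $\Per$ induces a biholomorphism of $T(\Sigma)/\mathcal I$ onto this submanifold.
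\end{main}

Thus linear functions of the period point give holomorphic coordinates near every point of $T(\Sigma)$. Unlike the compact case, there is no exception at hyperelliptic surfaces.

For the disk, the period mapping was studied by Nag and Sullivan \cite{NS} and by Takhtajan and Teo \cite{TT}. Radnell, Schippers and Staubach \cite{RSS} constructed a holomorphic injective period mapping in genus zero. For smooth boundaries, injectivity is close to the solution of the two-dimensional Calder\'on problem by Lassas and Uhlmann \cite{LU} and Belishev \cite{Bel}, and Belishev and Korikov \cite{BK} proved stability in that setting. A formal version of injectivity appears in work of Arbarello and De Concini \cite{AD}. The main new points in Theorem \ref{A} are the left inverse and the properness, in the full Teichm\"uller topology and in every genus.

\subsubsection{The Schottky theorem}
Let $P\in\mathfrak B$. Call $x=(h,a)$ \emph{polynomial} if on each disk $h$ is a finite linear combination of the forms $d(\overline z^m)$, $m\geq1$. For such $x$, let $\beta_x$ be the meromorphic form on $\Dn$ obtained from $h+q$ by replacing each $d(\overline z^m)$ with $d(z^{-m})$. Call $x$ \emph{integral} if it is polynomial and $(a,b)\in\Z^{2g}$. Let $\oint$ denote the sum of the integrals over small positively oriented circles about the $n$ origins.

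\begin{main}\label{B}
A point $P\in\mathfrak B$ is the period point of a rigged configuration if and only if $P\in\Sg^\circ$ and primitives $u_x$ of the forms $\beta_x$ can be chosen, linearly in $x$, so that
\begin{equation}\label{schottky}
\oint e^{2\pi i u_x}\,\beta_{x'}=0\qquad\text{for all integral $x$ and all polynomial $x'$.}
\end{equation}
\end{main}

When $n=1$ the choice of primitives is immaterial. Nothing is assumed about the existence of a curve or the regularity of a boundary. The equations produce the compact surface, its smoothness and its lattice of periods. The inequality then produces the quasicircles.

For the disk, \eqref{schottky} reduces to the multiplicative criterion of \cite{NS}. Smooth Dirichlet-to-Neumann operators were characterized by Henkin and Michel \cite{HM}. Our construction of a curve from an algebra of Laurent series is that of Krichever and Mumford (see \cite{SW}), which also underlies Shiota's characterization of Jacobians \cite{Sh}. The passage from the strict Grunsky inequality to quasicircles is classical on the sphere \cite{Ku}; our argument uses the capacity method of Gehring and Martio \cite{GM}. We do not obtain new equations in $\tau$ alone.

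\subsubsection{The Weil--Petersson metric}
Choose the base configuration so that $f$ extends conformally across the unit circles, and give $\Sigma$ the complete metric of curvature $-1$. The Weil--Petersson Teichm\"uller space $T_{\WP}(\Sigma)$ consists of the classes which have a square-integrable Beltrami coefficient. Let
\[
Z(s)=\prod_\gamma\prod_{m\geq0}\big(1-e^{-(s+m)\ell_\gamma}\big)
\]
be the Selberg zeta function, where $\gamma$ runs over the oriented primitive closed geodesics of the bordered surface. Let $M$ be the Gram matrix of the differentials of the harmonic measures of $n-1$ of the boundary curves. Empty products and determinants equal $1$.

\begin{main}\label{C}
On $T_{\WP}(\Sigma)$ the operator $\Ups$ is Hilbert--Schmidt, and $\Per$ is holomorphic in the Hilbert--Schmidt norm. The function
\[
\mathcal S=\log\frac{Z(1)\,\det M}{\det(\im\tau)\,\det(\mathbf I-\Ups^*\Ups)}
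\]
is real-analytic, and its Levi form is $\frac1{12\pi}\|\cdot\|^2_{\WP}$.
\end{main}

For the disk this is a theorem of Takhtajan and Teo \cite{TT}. For compact surfaces, the local index theorem of Zograf and Takhtajan \cite{ZT} gives the potential $\log(Z'(1)/\det\im\tau)$. Theorem \ref{C} shows that these two formulas have a common form. The K\"ahler property for bordered surfaces is due to Yanagishita \cite{Ya2}. Grunsky determinants of multiply connected plane domains have recently been studied by Luo \cite{Luo}, in connection with Loewner energy and renormalized volume.

\subsection{Outline of the paper}
Section \ref{prelim} collects the basic identities. Section \ref{sec:converse} proves the converse Grunsky theorem. Section \ref{sec:schottky} proves Theorem \ref{B} and identifies the fibres of $\Per$. Section \ref{sec:embedding} completes the proof of Theorem \ref{A}, and Section \ref{sec:wp} proves Theorem \ref{C}.

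\section{Preliminaries}\label{prelim}

\subsection{About this section}
We recall the description of Teichm\"uller space by sewing. We then express the period point in terms of closed $L^2$ forms, and in terms of meromorphic forms.

\subsection{Teichm\"uller space}\label{teich}
Let $X$ be rigged. Extend a Beltrami coefficient $\mu$ on $\Sigma$ by zero to $\Rs$. Changing the complex structure by $\mu$, while keeping $f$ and the homology basis, gives a rigged configuration $X^\mu$.

Let $\mathcal I$ be the group of isotopy classes, relative to the boundary, of quasiconformal self-maps of $\Sigma$ which fix the boundary pointwise and act trivially on $H_1(\Rs)$. Every rigged configuration is isomorphic to some $X^\mu$. Two of these are isomorphic exactly when the Teichm\"uller classes of their coefficients differ by an element of $\mathcal I$ \cite{RS}.

The projection from Beltrami coefficients to $T(\Sigma)$ is a holomorphic split submersion \cite{Nag}. The tangent space at the base point is $\mathcal T=L^\infty(\Sigma)/\mathcal N$, where $\mathcal N$ is the annihilator of the integrable holomorphic quadratic differentials. We use two standard facts.
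\begin{itemize}
\item[(T1)] If $V$ is a continuous vector field on $\Rs$ which vanishes outside $\Sigma$, and $\dbar V$ is bounded, then $\dbar V\in\mathcal N$. This is Ahlfors' mollifier argument \cite{Ah2}.
\item[(T2)] A bounded family of coefficients supported in a fixed compact subset of $\Sigma$ is relatively compact in $\mathcal T$. This follows from Montel's theorem by duality.
\end{itemize}

\subsection{The polarization}
Let $X$ be any configuration. Closed $L^2$ forms on $\Rs$ have periods, and they satisfy
\[
\iint_\Rs\eta\wedge\eta'=a\cdot b'-b\cdot a'.
\]
By the Hodge theorem, for each $L^2$ form $\varphi$ of type $(0,1)$ there is a unique form $\mathbf T\varphi$ of type $(1,0)$ such that $\varphi+\mathbf T\varphi$ is closed and has zero $A$-periods. Taking $\eta'=\overline\eta$ shows that $\mathbf T$ is an isometry. If $\omega=(\omega_1,\dots,\omega_g)$ are the normalized holomorphic forms, then $\eta_x=\varphi+\mathbf T\varphi+a\cdot\omega$, where $\varphi$ is $(f^{-1})^*h$ extended by zero. In particular $v=f^*\omega$.

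On $\mathcal H=(\overline{\A(\Dn)}\oplus\A(\Dn))\oplus\C^{2g}$ define
\[
\langle(\alpha,a,b),(\alpha',a',b')\rangle=a\cdot b'-b\cdot a'-\iint_{\Dn}\alpha\wedge\alpha',\qquad[y,y']=i\langle y,\overline{y'}\rangle .
\]
An operator $(h,a)\mapsto(q,b)$ has the form \eqref{form} exactly when its graph $W$ is isotropic for $\langle\,,\rangle$. On $W$ we have $[y,y]=\Q(x)$.

For a closed $L^2$ form $\eta$ which is harmonic on $\Omega$, put $\mathbf R\eta=(f^*\eta,a,b)\in\mathcal H$. The bilinear relation gives
\begin{equation}\label{outside}
\langle\mathbf R\eta,\mathbf R\eta'\rangle=\iint_{\Rs\setminus\Omega}\eta\wedge\eta'.
\end{equation}
Hence $\Per(X)\in\mathfrak B$, and
\begin{equation}\label{area}
\Q(x)=\|\eta_x\|^2_{\Rs\setminus\Omega}.
\end{equation}

A form on $\Sigma$ is \emph{semi-exact} if its periods around the boundary curves vanish. In our notation, the isomorphism theorem of Schippers and Staubach reads as follows.

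\begin{theorem}[{\cite[Section 9]{SS}}]\label{ss}
If $X$ is rigged, then $x\mapsto\eta_x|_\Sigma$ is a bounded isomorphism onto the space $\A^{\mathrm{se}}(\Sigma)$ of semi-exact forms in $\A(\Sigma)$. In particular $\Per(X)\in\Sg$.
\end{theorem}

\begin{lemma}\label{split}
If $P\in\Sg$, then $\mathcal H=W\oplus\overline W$. The two projections are bounded in terms of $\|P\|$ and the constant $\varepsilon$ in \eqref{grunsky}.
\end{lemma}

\begin{proof}
Suppose that $\langle y,W\rangle=0$. After subtracting an element of $W$ we may assume that the components $h$ and $a$ of $y$ vanish, and then $y=0$. So $W$ is its own symplectic complement, and $\overline W$ is its orthogonal complement for $[\,,]$. Since $[\,,]$ is coercive on $W$, the claim follows from the Lax--Milgram theorem.
\end{proof}

\subsection{Meromorphic forms}
Let $P\in\mathfrak B$, and let $x,x'$ be polynomial. Since $\overline z^m=z^{-m}$ on the unit circle, Stokes' theorem and the isotropy of $W$ give, for any primitive $u_x$ of $\beta_x$,
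\begin{equation}\label{pairing}
\oint u_x\,\beta_{x'}=\iint_{\Dn}(h+q)\wedge(h'+q')=a\cdot b'-b\cdot a'.
\end{equation}

For $w\in\Dn$ let $k_w=-(1-w\overline z)^{-2}d\overline z$ on the disk containing $w$, and let $k_w=0$ on the other disks. The \emph{kernel} $G(\cdot,w)=(\mathbf Gk_w)\,dw$ is a holomorphic bidifferential on $\Dn\times\Dn$. It determines $\mathbf G$, and it satisfies
\begin{equation}\label{kernelbound}
|G(z,w)|\lesssim\|\mathbf G\|\,(1-|z|)^{-1}(1-|w|)^{-1}.
\end{equation}

Let $\mathscr B$ be the fundamental bidifferential of $\Rs$, which is symmetric, has zero $A$-periods, and has a double pole with coefficient one on the diagonal \cite{Fay}. Let $\mathscr B_0=(z-w)^{-2}dz\,dw$ when $z$ and $w$ are in the same disk, and let $\mathscr B_0=0$ otherwise.

\begin{lemma}\label{mero}
Let $P=\Per(X)$ and let $x$ be polynomial. Let $\widetilde\beta$ be the meromorphic form on $\Rs$ with $A$-periods $a$ whose poles are at the centres and have the principal parts of $\beta_x$. Then $f^*\widetilde\beta=\beta_x$, the $B$-periods of $\widetilde\beta$ are $b$, and $\widetilde\beta=\eta_x$ almost everywhere outside $\Omega$. Moreover
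\begin{equation}\label{kernel}
G=f^*\mathscr B-\mathscr B_0,
\end{equation}
and $P$ is non-degenerate.
\end{lemma}

\begin{proof}
By linearity we may take $h=d(\overline z^m)$ on one disk. Let $\phi=(\overline z^m-z^{-m})\circ f^{-1}$ on the corresponding cap, and let $\phi=0$ elsewhere. Away from the centre, $\phi$ is a limit in the Dirichlet norm of functions with compact support in the cap. So $\widetilde\beta+d\phi$ is a closed $L^2$ form. It has the periods of $\widetilde\beta$ and the $(0,1)$-part of $\eta_x$, and hence equals $\eta_x$. This proves the first three claims.

The coefficient of $w^{m-1}dw$ in the expansion of $f^*\mathscr B$ about an origin is the form with zero $A$-periods and principal part $-d(z^{-m})$. Since $k_w=-\sum_mw^{m-1}d(\overline z^m)$, we obtain \eqref{kernel}. Non-degeneracy follows from the identity theorem applied to $\omega$ and $\mathscr B$.
\end{proof}

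Let $\zeta$ be a chart near a cap, and write $\mathscr B=\big((\zeta-\zeta')^{-2}+s(\zeta,\zeta')\big)d\zeta\,d\zeta'$ with $s$ holomorphic. If $F=\zeta\circ f$ and $SF$ is its Schwarzian derivative, then \eqref{kernel} gives
\begin{equation}\label{schwarzian}
G(z,z)=\tfrac16SF(z)+s(F(z),F(z))\,F'(z)^2 .
\end{equation}

\section{A converse to the generalized Grunsky inequality}\label{sec:converse}

\subsection{About this section}
We show that \eqref{grunsky} forces the caps to be quasidisks with disjoint closures. The inequality gives an extension operator for Dirichlet functions, and capacity estimates then control the boundary.

\subsection{The converse theorem}
Fix a smooth conformal metric on $\Rs$. We use the Loewner estimate \cite{HK}. There is a positive decreasing function $\psi$ on $(0,\infty)$, with $\psi(0+)=\infty$, which has the following property. If $E,F\subset\Rs$ are disjoint non-degenerate continua, and $U\in W^{1,2}(\Rs)$ equals a constant $c$ near $E$ and a constant $c'$ near $F$, then
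\begin{equation}\label{loewner}
\|dU\|^2\geq|c-c'|^2\,\psi\Big(\frac{\operatorname{dist}(E,F)}{\min(\operatorname{diam}E,\operatorname{diam}F)}\Big).
\end{equation}

\begin{theorem}\label{converse}
A configuration $X$ with $\Per(X)\in\Sg$ is rigged. On each disk, the modulus of continuity of $f$ on $\{|z|\geq1/2\}$ is bounded in terms of the metric on $\Rs$, the numbers $\|\Per(X)\|$ and $\varepsilon$, and a lower bound for the diameter of $f(\{|z|\leq1/4\})$.
\end{theorem}

\begin{proof}
\emph{Step 1: extension.} We claim that for every $u$ with finite Dirichlet integral on $\Dn$ there is a $U\in W^{1,2}(\Rs)$ such that $U\circ f-u$ is constant on each disk and
\begin{equation}\label{extension}
\|dU\|\leq C\|du\|,
\end{equation}
where $C$ depends only on $\|\Per(X)\|$ and $\varepsilon$.

Write $u=u_0+u_1$, where $u_0\in W^{1,2}_0(\Dn)$ and $u_1$ is harmonic. The function $u_0\circ f^{-1}$ extends by zero. By Lemma \ref{split} we have $(du_1,0,0)=\mathbf R\eta_x+\overline{\mathbf R\eta_{x'}}$ with $\|x\|+\|x'\|\lesssim\|du_1\|$. The closed form $\eta_x+\overline{\eta_{x'}}$ has no periods, and it pulls back to $du_1$. By \eqref{area} its norm is at most a constant times $\|du_1\|$. This proves the claim.

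\emph{Step 2: continuity.} Work on one disk. Let $E=\{|z|\leq1/4\}$, and let $F$ be a segment of small length $\delta$ with an endpoint in $\{|z|\geq1/2\}$. A logarithmic cut-off $u$, equal to $1$ near $F$ and $0$ near $E$, has $\|du\|^2\lesssim1/\log(1/\delta)$. Apply \eqref{extension} and then \eqref{loewner} to $f(E)$ and $f(F)$. It follows that the smaller of their diameters tends to zero with $\delta$. So $\operatorname{diam}f(F)\to0$, with the stated uniformity, and $f$ extends continuously to the closed disks.

\emph{Step 3: injectivity on the boundary.} Suppose that $f(z_0)=f(z_1)$ for distinct points $z_0$ and $z_1$ of the $k$th and $l$th closed disks, where $k=l$ is allowed. Since $f$ is open and injective on $\Dn$, both are boundary points.

Let $u_\delta$ be a logarithmic cut-off on the $k$th disk which is $1$ for $|z-z_0|<\delta$ and $0$ for $|z-z_0|>\sqrt\delta$. Let $u_\delta=0$ on the other disks. Let $U_\delta$ be its extension, so that $U_\delta\circ f=u_\delta+c_j$ on the $j$th disk. Then $\|dU_\delta\|\to0$ as $\delta\to0$. Applying \eqref{loewner} to the central parts of the caps gives $c_k-c_l\to0$.

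Now fix a small $\delta$. The images of the radial segments
\[
[(1-\delta/2)z_0,(1-t)z_0]\quad\text{and}\quad[z_1/2,(1-t)z_1]
\]
have diameters bounded below as $t\to0$, while their distance tends to zero. Near them $U_\delta$ equals $1+c_k$ and $c_l$ respectively. Since $\psi(0+)=\infty$, we must have $1+c_k=c_l$. This is a contradiction.

\emph{Step 4: quasidisks.} The closed caps are now disjoint closed Jordan disks, so each lies in a chart. Subtracting the mean of $U$ and multiplying by a cut-off, we see from \eqref{extension} and the Poincar\'e inequality that the image of the cap in the chart is an extension domain for functions of finite Dirichlet integral. A simply connected plane domain with this property is a quasidisk \cite{GLV,Jo}.
\end{proof}

\section{The Schottky theorem}\label{sec:schottky}

\subsection{About this section}
We first build a configuration from a solution of \eqref{schottky}. This step makes no use of \eqref{grunsky}. We then prove Theorem \ref{B}, and show that the period point determines the configuration.

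\subsection{Construction of the surface}

\begin{proposition}\label{construct}
If $P\in\mathfrak B$ is non-degenerate and satisfies \eqref{schottky}, then $P=\Per(X)$ for some configuration $X$.
\end{proposition}

\begin{proof}
Let $\mathcal W$ be the space of the forms $\beta_x$, and let $\mathcal X_0$ be the set of polynomial $x$ with $a=b=0$. Because the $v_j$ are independent, the map $x\mapsto\beta_x$ is injective, and the map $x\mapsto(a,b)$ takes the polynomial elements onto $\C^{2g}$. In particular the integral elements span all polynomial elements.

\emph{Step 1: annihilators.} We prove two facts about meromorphic germs at the origins.

(i) \emph{If $\beta$ has no residues and $\oint u_x\beta=0$ for all $x\in\mathcal X_0$, then $\beta\in\mathcal W$.} By \eqref{pairing} we may subtract an element of $\mathcal W$ and assume that $\beta$ is holomorphic. The functional $h\mapsto\oint u_{(h,0)}\beta$ vanishes wherever the $g$ functionals $\oint u_{(h,0)}v_j=-b_j$ vanish. So some $\beta-a'\cdot v$ annihilates every $z^{-m}$ on every disk, and is therefore zero.

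(ii) \emph{If $\oint U\beta=0$ for all $\beta\in\mathcal W$, then $U-u_x$ is locally constant for some $x\in\mathcal X_0$.} Choose $x=(h,0)$ so that $U-u_x$ is holomorphic. Testing against the $v_j$ gives $b=0$. Then $U-u_x$ annihilates $\mathcal W$ by \eqref{pairing}. Hence it annihilates every $d(z^{-m})$ on every disk, and so it is locally constant.

\emph{Step 2: the algebra.} If $x\in\mathcal X_0$, then $tx$ is integral for every $t\in\C$. Expanding \eqref{schottky} in $t$ shows that all powers of $u_x$ annihilate $\mathcal W$. By polarization, so does the unital algebra $\mathscr A$ generated by the $u_x$ with $x\in\mathcal X_0$. By (ii), the elements of $\mathscr A$ without poles are locally constant.

The principal parts of elements of $\mathscr A$ form a subspace of finite codimension. So there is an $m$ with the following property. For each $k$ and each $r\geq m$, some $e_{k,r}\in\mathscr A$ has a pole of order exactly $r$ on the $k$th disk, and poles of order less than $m$ on the others.

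\emph{Step 3: the curve.} Put $t=\sum_ke_{k,m}$. Subtracting multiples of the elements $t^je_{k,r}$ with $m\leq r<2m$ reduces the pole orders of any element of $\mathscr A$ below $2m$. So $\mathscr A$ is a finitely generated $\C[t]$-module. It is torsion-free, and hence free of some rank $\rho$. The elements with poles of order at most $N$ form a space of dimension at most $nN+n$ and at least $\rho N/m-O(1)$. Therefore $\rho\leq nm$.

Since $\mathscr A$ is reduced, $\mathscr A\otimes_{\C[t]}\C(t)$ is a finite product of function fields. Let $\Rs$ be the disjoint union of their compact Riemann surfaces. On $\Rs$ the function $t$ has degree $\rho$, and the elements of $\mathscr A$ have poles only where $t$ does.

Restriction to the $k$th disk is a homomorphism from one of these fields to the field of meromorphic germs. It is therefore the pull-back by a non-constant holomorphic germ $f_k$ with values in $\Rs$. Put $p_k=f_k(0)$. The pole orders of the $e_{k,r}$ show that $f_k'(0)\neq0$ and that the $p_k$ are distinct. These points account for $nm\geq\rho$ poles of $t$, so $t$ has no others. Thus $\mathscr A$ consists of regular functions on $Y=\Rs\setminus\{p_1,\dots,p_n\}$, and every component of $\Rs$ contains some $p_k$.

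Let $\widetilde{\mathcal W}$ be the space of meromorphic forms on $\Rs$ which are holomorphic on $Y$ and have no residues. We identify them with their pull-backs by the germs $f_k$. The residue theorem and (i) give $\widetilde{\mathcal W}\subset\mathcal W$.

\emph{Step 4: equality of $\mathcal W$ and $\widetilde{\mathcal W}$.} Let $V$ be holomorphic on punctured neighbourhoods of the $p_k$, and suppose that $V$ annihilates $\widetilde{\mathcal W}$. Since $V$ annihilates the holomorphic forms on $\Rs$, Serre duality gives a holomorphic function $F$ on $Y$ such that $V-F$ is holomorphic at each $p_k$. The difference again annihilates $\widetilde{\mathcal W}$, which contains all principal parts without residue. So $V-F$ is locally constant.

Let $x$ be integral and put $U=e^{2\pi iu_x}$. For each $j\in\Z$ the element $jx$ is integral, so the last paragraph applies to $U^j$. Thus $d(U^j)=dF_j$ near the punctures, with $F_j$ holomorphic on $Y$.

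Consider a component of $Y$. If $F_1$ is constant on it, then $\beta_x$ vanishes near its punctures. Otherwise $dF_2/(2\,dF_1)$ is a meromorphic function on the component which equals $U$ near each of its punctures. It differs from $F_1$ by a constant, and so it is holomorphic. The same holds for $U^{-1}$. Therefore $\beta_x=(2\pi i)^{-1}dU/U$ extends holomorphically to the component, with integer periods.

In either case $\beta_x\in\widetilde{\mathcal W}$, and its periods are integers. Since the integral elements span, $\mathcal W=\widetilde{\mathcal W}$.

\emph{Step 5: genus and homology basis.} The holomorphic forms on $\Rs$ are now exactly the combinations of the $v_j$. Suppose that $\Rs$ is disconnected. If $g\geq1$, some non-zero holomorphic form vanishes on one of the disks. If $g=0$, some off-diagonal block of $\mathbf G$ vanishes. Both contradict non-degeneracy. So $\Rs$ is connected and has genus $g$.

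On $\widetilde{\mathcal W}$ the pairing $\oint u\beta'$ is the cup product, and $\widetilde{\mathcal W}$ maps onto $H^1(\Rs,\C)$. Comparing with \eqref{pairing} and dividing by the radical, we obtain a symplectic isomorphism $\C^{2g}\to H^1(\Rs,\C)$. By Step 4 it takes $\Z^{2g}$ into $H^1(\Rs,\Z)$. Both lattices are unimodular, so it takes one onto the other. Hence there is a symplectic homology basis in which the periods of $\beta_x$ are $(a,b)$.

\emph{Step 6: the caps.} Embed the affine curve $Y$ in some $\C^N$ by regular functions. Their differentials lie in $\mathcal W$, so their compositions with the $f_k$ continue holomorphically to the punctured unit disks. Thus the germs extend to a holomorphic map $f:\Dn\to\Rs$.

The Taylor expansion in the proof of Lemma \ref{mero} gives \eqref{kernel} near the origins, and hence everywhere. If $f(z_0)=f(w_0)$ with $z_0\neq w_0$, then $f^*\mathscr B$ has a pole along the curve $f(z)=f(w)$ through $(z_0,w_0)$. But $G+\mathscr B_0$ is holomorphic near that point. So $f$ is injective, and we have a configuration $X$. By Lemma \ref{mero}, $\Per(X)$ and $P$ agree on the polynomial elements, which are dense.
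\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Sufficiency follows from Proposition \ref{construct} and Theorem \ref{converse}.

Conversely, let $X$ be rigged. Then $\Per(X)\in\Sg^\circ$ by Theorem \ref{ss} and Lemma \ref{mero}. Choose a simply connected domain in $\Rs$ containing the centres, and a base point in it other than a centre. Take for $u_x$ the primitive on this domain which vanishes at the base point. If $x$ is integral, then $e^{2\pi iu_x}$ continues to a single-valued holomorphic function on $\Rs\setminus\{p_1,\dots,p_n\}$. The residue theorem gives \eqref{schottky}.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{unique}
Configurations with the same period point are isomorphic.
\end{proposition}

\begin{proof}
Let $\Per(X)=\Per(X')$, and let $Y$ and $Y'$ be the complements of the centres. By Lemma \ref{mero}, the primitives on the first disk of the forms $\beta_x$ with $a=b=0$ are exactly the pull-backs of the regular functions on $Y$. The same is true for $Y'$. The resulting isomorphism of coordinate rings is induced by a biholomorphism $\phi:\Rs\to\Rs'$ with $\phi\circ f=f'$ on the first disk.

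Let $u$ be a non-constant regular function on $Y'$. Then $d(u\circ\phi\circ f)$ and $d(u\circ f')$ are both of the form $\beta_x$, and they agree on the first disk. By Lemma \ref{mero} they agree on every disk. Applying this to $u$ and to $u^2$, and dividing, gives $u\circ\phi\circ f=u\circ f'$. Hence $\phi\circ f=f'$.

Finally, corresponding meromorphic forms have the same periods in the two homology bases. So $\phi$ carries one basis to the other.
\end{proof}

\section{The period mapping is an embedding}\label{sec:embedding}

\subsection{About this section}
We prove that $\Per$ is holomorphic, that its derivative has a left inverse, and that it is proper modulo $\mathcal I$. Throughout, $X$ is rigged.

\subsection{Holomorphy}
A form is of type $(1,0)$ for the structure $\mu$ when its $(0,1)$-part is $\mu$ times its $(1,0)$-part. So the form associated to $x$ on $X^\mu$ is
\begin{equation}\label{neumann}
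\eta_x^\mu=\eta_x+\varphi+\mathbf T\varphi,\qquad\varphi=(\mathbf I-\mu\mathbf T)^{-1}\mu\eta_x .
\end{equation}
The Neumann series converges for $\|\mu\|_\infty<1$, because $\mathbf T$ is an isometry. Hence $\Per$ is holomorphic on the ball of Beltrami coefficients, and therefore on $T(\Sigma)$.

Let a dot denote the derivative in the direction $\mu$. By \eqref{outside} we obtain a version of Rauch's formula:
\begin{equation}\label{rauch}
\langle\mathbf R\dot\eta_x,\mathbf R\eta_{x'}\rangle=\iint_\Sigma\mu\eta_x\wedge\eta_{x'}.
\end{equation}
Take $x=x'=(k_w,0)$. By Lemma \ref{mero}, $\eta_x\,dw=\mathscr B(\cdot,f(w))$ on $\Sigma$. So for an absolute constant $c\neq0$,
\begin{equation}\label{diagonal}
\dot G(w,w)=c\iint_\Sigma\mu\,\mathscr B(\cdot,f(w))^2 .
\end{equation}

\subsection{The derivative}

\begin{theorem}\label{local}
The derivative $d\Per:\mathcal T\to\mathfrak B$ has a bounded left inverse.
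\end{theorem}

\begin{proof}
\emph{Injectivity.} Suppose that $d\Per(\mu)=0$. By \eqref{rauch} and Lemma \ref{mero}, $\mu$ annihilates $du_1\,du_2$ for all regular functions $u_1,u_2$ on $Y=\Rs\setminus\{p_1,\dots,p_n\}$. We have the identity
\[
2u_0\,du_1\,du_2=d(u_0u_1)\,du_2+d(u_0u_2)\,du_1-du_0\,d(u_1u_2).
\]
Since $Y$ is affine, the forms on the left span its regular quadratic differentials. So $\mu$ annihilates all of these.

By Serre duality, for every $N$ there is a continuous vector field $V_N$ on $\Rs$ with $\dbar V_N=\mu$ which vanishes to order $N$ at the centres. A holomorphic vector field on $\Rs$ with a triple zero is zero, so $V_N=V_3$ for $N\geq3$. Thus $V_3$ vanishes on the caps, and $\mu\in\mathcal N$ by (T1).

\emph{A left inverse modulo compact operators.} Identify disjoint neighbourhoods of the closed caps with bounded plane domains. Let $\chi_k$ be a smooth function with compact support in the $k$th neighbourhood, equal to $1$ near $\operatorname{cl}\Omega_k$. Let $\mathcal B_k$ be the space of holomorphic functions $\phi$ on $\Omega_k$ for which $\delta^2|\phi|$ is bounded, where $\delta$ is the distance to $\partial\Omega_k$. The operator
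\[
\mathbf\Lambda_k\nu(w)=\iint_{\C\setminus\Omega_k}\frac{\nu(\zeta)}{(\zeta-w)^4}\,dA(\zeta)
\]
maps $L^\infty(\C\setminus\Omega_k)$ to $\mathcal B_k$. Since $\Omega_k$ is a quasidisk, it has a bounded right inverse $\mathbf E_k$ \cite{Bers}.

If $\mathbf\Lambda_k\nu=0$, then the Cauchy transform $V$ of $\nu$, normalized to vanish to third order at the centre, vanishes on $\operatorname{cl}\Omega_k$. By (T1),
\begin{equation}\label{cutoff}
\chi_k\nu\equiv-V\dbar\chi_k\pmod{\mathcal N},\qquad\|V\dbar\chi_k\|_\infty\lesssim\|\nu\|_\infty .
\end{equation}

For $P\in\mathfrak B$ let $\phi_k(P)$ be the quadratic differential $c^{-1}G(w,w)$, transported to $\Omega_k$ by $f$. By \eqref{kernelbound} and Koebe's theorem, $\phi_k:\mathfrak B\to\mathcal B_k$ is bounded. Near the diagonal, $\mathscr B^2-(\zeta-w)^{-4}=O(|\zeta-w|^{-2})$. So \eqref{diagonal} gives
\[
\phi_k(d\Per(\mu))=\mathbf\Lambda_k(\chi_k\mu)+\mathbf K_k\mu,\qquad|\mathbf K_k\mu|\lesssim\|\mu\|_\infty\big(1+\log^+(1/\delta)\big).
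\]
By Montel's theorem $\mathbf K_k$ is compact into $\mathcal B_k$.

Define $\mathbf EP=\sum_k\chi_k\mathbf E_k\phi_k(P)$, and put $\nu_k=\mathbf E_k\mathbf\Lambda_k(\chi_k\mu)-\chi_k\mu$. Then $\mathbf\Lambda_k\nu_k=0$, and
\[
\mathbf E\,d\Per(\mu)-\mu=\sum_k\chi_k\nu_k+\sum_k\chi_k\mathbf E_k\mathbf K_k\mu-\Big(1-\sum_k\chi_k^2\Big)\mu .
\]
By \eqref{cutoff} and (T2), each term is a compact operator into $\mathcal T$. So $\mathbf E\,d\Per$ is a Fredholm operator on $\mathcal T$. It follows that $d\Per$ has closed complemented range. Since it is injective, it has a bounded left inverse.
\end{proof}

\subsection{Properness}

\begin{theorem}\label{proper}
Let $X_j$ be rigged configurations with $\Per(X_j)\to P\in\Sg^\circ$. Then $P=\Per(X)$ for a rigged configuration $X$, and along a subsequence $X_j\cong X^{\mu_j}$ with $\|\mu_j\|_\infty\to0$.
\end{theorem}

\begin{proof}
We pass to subsequences without changing notation.

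\emph{Step 1: the compact surfaces converge.} Suppose that $g\geq1$. Forget all disks but the first, and denote the resulting points by $P_j^1\to P^1$. Each $P^1_j$ is a period point with $n=1$, so it satisfies \eqref{schottky}.

Let $x$ be integral for $P^1$. Choose a finite-dimensional space of polynomial elements which contains $x$ and which $P^1$ maps onto $\C^{2g}$ by $x\mapsto(a,b)$. In this space there are $x_j\to x$ which have, for $P_j^1$, the same vector $(a,b)$ as $x$. Passing to the limit on the circle $|z|=1/2$ shows that $P^1$ satisfies \eqref{schottky}. By Proposition \ref{construct}, the limit $\tau$ is the period matrix of a compact Riemann surface $\Rs$.

The classical Torelli map, from the moduli space of curves to that of principally polarized abelian varieties, is a homeomorphism onto its image (see \cite{Na}). So we may regard the $\Rs_j$ as complex structures on the underlying surface of $\Rs$ which converge smoothly to that of $\Rs$. The period matrices converge, and $\mathrm{Sp}(2g,\Z)$ acts properly discontinuously, so we may assume that the homology basis is independent of $j$. The normalized forms and the fundamental bidifferentials then converge.

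If $g=0$, take $\Rs_j=\Rs$ to be the sphere, and arrange that $f_j(z)=z+O(z^3)$ on the first disk.

\emph{Step 2: the caps converge uniformly.} The $f_j$ form a normal family. For $g\geq2$ this follows from the Schwarz lemma, and for $g=1$ from the convergence of $f_j^*\omega_1$. For $g=0$ it follows from the compactness of normalized univalent functions on the first disk, since on the other disks the $f_j$ omit a fixed neighbourhood of $0$.

Let $f$ be a locally uniform limit. If $f$ were constant on the $k$th disk, then $v$ would vanish there when $g\geq1$. When $g=0$, the block of $\mathbf G$ between the first and $k$th disks would vanish, by \eqref{kernel}. Both are excluded. By Hurwitz's theorem $f$ is injective, so we have a configuration $X$.

Passing to the limit in $\tau$, $v$ and \eqref{kernel} gives $\Per(X)=P$. By Theorem \ref{converse}, $X$ is rigged and the $f_j$ are equicontinuous on the closed disks. So $f_j\to f$ uniformly there.

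\emph{Step 3: convergence in Teichm\"uller space.} Choose a chart $\zeta$ of $\Rs$ near a closed cap, and charts $\zeta_j$ of $\Rs_j$ which converge smoothly to $\zeta$. Put $F_j=\zeta_j\circ f_j$ and $F=\zeta\circ f$, and use the norm $\sup(1-|z|)^2|\phi(z)|$.

In \eqref{schwarzian} the left side converges in this norm, by \eqref{kernelbound}. The last term converges as well. Indeed it converges locally uniformly, and equicontinuity makes $(1-|z|)|F_j'(z)|$ uniformly small near the circle. So $SF_j\to SF$ in this norm.

By Ahlfors' theorem \cite{Ah1}, $F_j\circ F^{-1}$ extends to a quasiconformal map $H_j$ of the sphere whose Beltrami coefficient tends to zero. By the Ahlfors--Weill theorem \cite{Nag}, we may take this coefficient to be harmonic on the exterior of the cap. Since $H_j$ tends to the identity on the cap, it does so uniformly on the sphere, and smoothly on compact subsets of the exterior.

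Use a cut-off to interpolate between $\zeta_j^{-1}\circ H_j\circ\zeta$ and the identity, on a fixed annulus around each closed cap. This gives quasiconformal maps $\Rs\to\Rs_j$ which are homotopic to the identity and carry $f$ to $f_j$. Their Beltrami coefficients $\mu_j$ tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We have shown that $\Per$ is holomorphic and takes values in $\Sg^\circ$. Its fibres are the orbits of $\mathcal I$ by Proposition \ref{unique}. By Theorem \ref{local} and the inverse function theorem, each $X$ has a neighbourhood which $\Per$ maps biholomorphically onto a complex submanifold.

By Theorem \ref{proper} the image is closed in $\Sg^\circ$. By the same theorem and Proposition \ref{unique}, every point of the image sufficiently near $\Per(X)$ comes from this neighbourhood of $X$. This completes the proof.
\end{proof}

\section{A K\"ahler potential for the Weil--Petersson metric}\label{sec:wp}

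\subsection{Assumptions throughout this section}
The space $T_{\WP}(\Sigma)$ is a complex Hilbert manifold \cite{RSSwp,Ya1}. Near any of its points, a chart is given by the square-integrable harmonic Beltrami differentials on the corresponding surface, and these satisfy $\|\mu\|_\infty\lesssim\|\mu\|_2$. For any square-integrable $\mu$, let $\|\mu\|_{\WP}$ be the hyperbolic $L^2$ norm of its orthogonal projection to the harmonic differentials.

We fix a point $X$ of $T_{\WP}(\Sigma)$, and now write $\Sigma$ for its bordered surface. We assume that $\mu\in L^2\cap L^\infty$ on $\Sigma$, and we put
\[
\Lv F=\partial_t\partial_{\overline t}F(X^{t\mu})\big|_{t=0}.
\]

\subsection{About this section}
Let $\HH:\A(\Sigma)\to\overline{\A(\Sigma)}$ be the Hankel operator which takes $\alpha$ to the orthogonal projection of $\mu\alpha$. The bilinear form $(\HH\alpha,\overline\beta)$ is symmetric. Let $\HH^{\mathrm{se}}$ be the compression of $\HH$ to the semi-exact forms. We compute the Hilbert--Schmidt norm of $\HH$ in two ways, once by means of the period mapping and once by a trace formula.

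\subsection{The determinant of the period operator}
The injectivity radius of $\Sigma$ is bounded below. So the Bergman kernel of $\Sigma$ is bounded on the diagonal by a multiple of the hyperbolic area form, and
\begin{equation}\label{hs}
\|\alpha\mapsto\mu\alpha\|_{\HS}\lesssim\|\mu\|_2\qquad\text{on }\A(\Sigma).
\end{equation}

At the base configuration the kernel $G$ is holomorphic on the closure of $\Dn\times\Dn$, so $\mathbf G$ is Hilbert--Schmidt. By \eqref{neumann} and \eqref{hs}, $\Per$ is Hilbert--Schmidt at every point of $T_{\WP}(\Sigma)$, and is holomorphic in that norm. As an operator, $\Q$ differs from $\mathbf I-\mathbf G^*\mathbf G$ by a term of finite rank. Hence $\det\Q$ is defined, positive and real-analytic.

We have $\Q(x)=\|(h,\xi)\|^2-\|\Ups(h,\xi)\|^2$. The change of variables $(h,a)\mapsto(h,\xi)$ is triangular, and $\xi=a\cdot\omega$ when $h=0$. So $\Ups$ is Hilbert--Schmidt, and
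\begin{equation}\label{detQ}
\det\Q=\det(2\im\tau)\,\det(\mathbf I-\Ups^*\Ups).
\end{equation}

\begin{lemma}\label{levi}
$\Lv\log\det\Q=-\|\HH^{\mathrm{se}}\|_{\HS}^2$.
\end{lemma}

\begin{proof}
Let $x_i$ be an orthonormal basis for $\Q$ at $t=0$, and put $y_i(t)=\mathbf R\eta^{t\mu}_{x_i}$. The $y_i$ are holomorphic in $t$, and $\Q$ has the matrix $[y_i,y_j]$. Therefore
\[
\Lv\log\det\Q=\sum_i[\dot y_i,\dot y_i]-\sum_{i,j}\big|[\dot y_i,y_j]\big|^2 .
\]
By Lemma \ref{split},
\[
[\dot y_i,\dot y_i]=\sum_j\big|[\dot y_i,y_j]\big|^2-\sum_j\big|\langle\dot y_i,y_j\rangle\big|^2 .
\]
By Theorem \ref{ss} and \eqref{area}, the forms $\eta_{x_i}|_\Sigma$ are an orthonormal basis of $\A^{\mathrm{se}}(\Sigma)$. Now apply \eqref{rauch}.
\end{proof}

\subsection{Variation of energy}
The next lemma applies both to $\Sigma$ and to its annular covers. In it, $\HH$ denotes the Hankel operator of the surface in question.

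\begin{lemma}\label{energy}
Let $\mu$ be a bounded Beltrami differential on a hyperbolic Riemann surface, and let $\alpha$ be a holomorphic $L^2$ one-form. Let $E(t\mu)$ be the infimum of the squared norm of $\alpha+\overline\alpha+d\phi$ in the structure $t\mu$, over real smooth $\phi$ with compact support. Then for some $c\in\C$,
\[
E(t\mu)=2\|\alpha\|^2-4\re\big(t(\HH\alpha,\overline\alpha)\big)+4|t|^2\|\HH\alpha\|^2+\re(ct^2)+O(|t|^3).
\]
Moreover $E$ is a convergent power series in $\mu$ and $\overline\mu$. It extends holomorphically to independent variables $\mu,\mu'$ of norm less than an absolute constant, and there $|E-E(0)|\lesssim(\|\mu\|_\infty+\|\mu'\|_\infty)E(0)$.
\end{lemma}

\begin{proof}
A real form $\sigma+\overline\sigma$, with $\sigma$ of type $(1,0)$, has squared norm $2\|(\overline\sigma-t\mu\sigma)/\sqrt{1-|t\mu|^2}\|^2$ in the structure $t\mu$. This quadratic form is a power series in $\mu$ and $\overline\mu$. Its minimum is a Schur complement, which is given by a Neumann series. This proves the last assertion.

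Put $\sigma=\alpha+\partial\phi$. The minimizer has $\|d\phi\|=O(|t|)$, and to second order the quantity to be minimized is
\[
2\|\alpha\|^2-4\re(t\mu\alpha,\overline\alpha)+4|t|^2\|\mu\alpha\|^2+2\|\dbar\phi\|^2-8\re(t\mu\alpha,\dbar\phi).
\]
Write $\mu\alpha=\HH\alpha+\dbar\psi$, where $\psi$ is a limit in the Dirichlet norm of functions with compact support. The inner product $(\dbar\phi_1,\dbar\phi_2)$ of real functions of this kind is real. So the last two terms are smallest for $\phi=2\re(t\psi)$, and then their sum is
\[
-8\|\dbar\re(t\psi)\|^2=-4|t|^2\|\dbar\psi\|^2+\re(ct^2).
\]
Since $\|\mu\alpha\|^2-\|\dbar\psi\|^2=\|\HH\alpha\|^2$, the formula follows.
\end{proof}

\begin{lemma}\label{boundary}
$\Lv\log\det M=\|\HH\|_{\HS}^2-\|\HH^{\mathrm{se}}\|_{\HS}^2$.
\end{lemma}

\begin{proof}
Let $(\alpha_j+\overline{\alpha_j})/\sqrt2$, for $j=1,\dots,n-1$, be an orthonormal basis of the real span of the differentials of the harmonic measures. By Stokes' theorem the $\alpha_j$ are an orthonormal basis of the orthogonal complement of $\A^{\mathrm{se}}(\Sigma)$ in $\A(\Sigma)$. Put $N_{jk}=(\HH\alpha_j,\overline{\alpha_k})$.

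The change of basis multiplies $\det M$ by a constant. In the new basis, Lemma \ref{energy} and the Dirichlet principle give
\[
M_{jk}=\delta_{jk}-2\re(tN_{jk})+2|t|^2\re(\HH\alpha_j,\HH\alpha_k)+\re(c_{jk}t^2)+O(|t|^3).
\]
So $\Lv\log\det M=2\sum_j\|\HH\alpha_j\|^2-\sum_{j,k}|N_{jk}|^2$. By the symmetry of $\HH$, this is the sum of the squared moduli of the matrix entries of $\HH$ outside the semi-exact block.
\end{proof}

\subsection{The trace formula}
Let $\Gamma$ be the Fuchsian group of $\Sigma$. It is convex cocompact and of the second kind, so its exponent of convergence is less than one \cite{Bea}. With $\Phi(\ell)=1/(e^\ell-1)$ we have
\begin{equation}\label{zeta}
-\log Z(1)=\sum_\gamma\sum_{j\geq1}\frac1j\,\Phi(j\ell_\gamma).
\end{equation}

The length $\ell_\gamma$ is $\pi$ times the energy of the harmonic measure of the annular cover associated to $\gamma$. By the last part of Lemma \ref{energy}, the series \eqref{zeta} converges normally on a complex neighbourhood of $\mu=0$. So $\log Z(1)$ is real-analytic, and the series may be differentiated term by term.

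\begin{theorem}\label{trace}
$\displaystyle\|\HH\|_{\HS}^2=\frac1{12\pi}\|\mu\|_{\WP}^2-\Lv\log Z(1)$.
\end{theorem}

\begin{proof}
We may assume that $\mu$ has compact support. Indeed, when $\mu$ is cut off along an exhaustion of $\Sigma$, the two norms converge, by \eqref{hs} in the case of $\HH$. Each term of the differentiated series \eqref{zeta} converges by Lemma \ref{energy}, and the series is dominated by the Cauchy estimates.

\emph{Step 1: unfolding.} In this proof we normalize Bergman kernels by the measure $dx\,dy$. This does not affect $\HH$. Expanding in an orthonormal basis gives
\[
\|\HH\|_{\HS}^2=\iint_\Sigma\iint_\Sigma\mu(z)\overline{\mu(w)}\,K_\Sigma(z,w)^2 .
\]
Let $K$ be the Bergman kernel of the universal cover. Green's function of $\Sigma$ is the Poincar\'e series of that of the cover, so $K_\Sigma(z,w)=\sum_{\gamma\in\Gamma}K(\gamma z,w)\gamma'(z)$. This series converges absolutely and locally uniformly. Hence
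\[
\|\HH\|_{\HS}^2=\sum_{\gamma\in\Gamma}\iint_w\iint_z\mu(z)\overline{\mu(w)}\,K(z,w)K(\gamma z,w)\gamma'(z),
\]
with absolute convergence. Here $z$ runs over the cover and $w$ over a fundamental domain of $\Gamma$.

On the disk, $K^2=\pi^{-2}(1-z\overline w)^{-4}$. The reproducing kernel of holomorphic quadratic differentials, for the metric of curvature $-1$, is $12\pi^{-1}(1-z\overline w)^{-4}$. So the identity element contributes $\|\mu\|_{\WP}^2/(12\pi)$.

The other elements fall into the conjugacy classes of $\gamma^j$, with $\gamma$ primitive and $j\geq1$. The sum over such a class is the same integral for $\gamma^j$, with $w$ running over a fundamental domain of $\langle\gamma\rangle$. Call it $I_{\gamma,j}$. By \eqref{zeta} it suffices to prove that
\begin{equation}\label{orbital}
I_{\gamma,j}=\Lv\Big(\frac1j\Phi(j\ell_\gamma)\Big).
\end{equation}

\emph{Step 2: the variation of the length.} Take the cover to be the strip $|\im z|<\pi/2$, with $\gamma z=z+\ell$. Put $\kappa(s)=s/\sinh\pi s$, so that $\kappa(0)=1/\pi$. The forms $\sqrt{\kappa(k)/\ell}\;e^{ikz}dz$, for $k\in(2\pi/\ell)\Z$, are an orthonormal basis on the annulus. Put
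\[
m_k=\iint_{0<\re z<\ell}\mu(z)e^{ikz}\,dx\,dy .
\]
The harmonic measure of the annulus corresponds to $k=0$. So Lemma \ref{energy} gives
\begin{equation}\label{length}
|\partial_t\ell|^2=\frac{|m_0|^2}{\pi^2},\qquad\Lv\ell=\frac2{\pi\ell}\sum_k\kappa(k)|m_k|^2 .
\end{equation}

\emph{Step 3: the orbital integral.} On the strip, $K(z,w)=(2\pi)^{-1}\int\kappa(s)e^{is(z-\overline w)}ds$. Put $\lambda=j\ell$ and
\[
J_k=\int_{-\infty}^\infty\kappa(s)\kappa(k-s)e^{is\lambda}\,ds .
\]
Then $K(z,w)K(z+\lambda,w)=(2\pi)^{-2}\int J_k\,e^{ik(z-\overline w)}dk$. Poisson summation over the translates of $z$ gives
\begin{equation}\label{poisson}
I_{\gamma,j}=\frac1{2\pi\ell}\sum_{k\in(2\pi/\ell)\Z}J_k\,|m_k|^2 .
\end{equation}

We evaluate $J_k$ by residues in the upper half-plane, using $e^{ik\lambda}=1$. Suppose first that $k\neq0$. The poles are at $ir$ and $k+ir$ for integers $r\geq1$, with residues
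\[
\frac{ir(k-ir)}{\pi\sinh\pi k}\,e^{-r\lambda}\qquad\text{and}\qquad\frac{ir(k+ir)}{\pi\sinh\pi k}\,e^{-r\lambda}.
\]
So $J_k=-4\kappa(k)\sum_rre^{-r\lambda}=4\kappa(k)\Phi'(\lambda)$. For $k=0$ the poles at $ir$ are double, with residues $\pi^{-2}(2ir-i\lambda r^2)e^{-r\lambda}$. So
\[
J_0=4\kappa(0)\Phi'(\lambda)+\frac2\pi\lambda\Phi''(\lambda).
\]

The use of Poisson summation is immediate if the lift of $\mu$ vanishes near the edges of the strip. The general case follows by truncation. Indeed the integral converges absolutely, and $\sum_k\kappa(k)|m_k|^2$ is continuous in the Euclidean $L^2$ norm of $\mu$, by Bessel's inequality.

Substituting in \eqref{poisson} and using \eqref{length}, we get
\[
I_{\gamma,j}=\Phi'(j\ell)\,\Lv\ell+j\,\Phi''(j\ell)\,|\partial_t\ell|^2 .
\]
This is \eqref{orbital}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The Hilbert--Schmidt assertions, and the real-analyticity of each factor, were established above. By Lemmas \ref{levi} and \ref{boundary} and Theorem \ref{trace},
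\[
\Lv\big(\log Z(1)+\log\det M-\log\det\Q\big)=\Lv\log Z(1)+\|\HH\|_{\HS}^2=\frac1{12\pi}\|\mu\|_{\WP}^2 .
\]
By \eqref{detQ}, the function on the left differs from $\mathcal S$ by a constant.
\end{proof}

\begin{example}
Let $\Sigma$ be the annulus $r<|z|<1$, with caps parametrized by $rz$ and $1/z$. Then $\ell=2\pi^2/\log(1/r)$, and
\[
Z(1)=\prod_{m\geq1}(1-e^{-m\ell})^2,\qquad M=\frac\ell\pi,\qquad\det(\mathbf I-\Ups^*\Ups)=\prod_{m\geq1}(1-r^{2m})^2 .
\]
The modular transformation law of Dedekind's eta function gives $\mathcal S=\ell/12+\frac16\log r+\log2$. Complexify the family by rotating the inner parametrization. Then $\log r$ is harmonic, and $\Lv\ell=\|\mu\|_{\WP}^2/\pi$ by \eqref{length}. This agrees with Theorem \ref{C}.
\end{example}

\end{document}
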